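# Can Independent Players Find Nash Equilibria at a Linear Rate in General-Sum Markov Games?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study decentralized learning in discounted Markov games with any number of players and arbitrary rewards. Each player observes only the decision process that the other players' current policies induce. We give one randomized algorithm, the same for all players and all games, under which the policy profile $z^t$ played in round $t$ converges almost surely to an exact stationary Nash equilibrium $z^*$, with $\|z^t-z^*\|\le 2^{-t}$ for all large $t$. The game need not be generic, and its equilibria need not be isolated or stable.

The algorithm uses the switching principle that Song, Lee and Yang introduced for zero-sum games: a slow global method guides play into an unknown neighborhood in which a fast local method takes over. In our local method, each player extrapolates its own trajectory along a path of perturbed equilibria. For almost every game, a simpler version attains error $2^{-2^{t/\log t}}$. The time before these rates set in depends on the game and is very long.

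## 1 Introduction

A learning rule for Markov games should find a best response when the other players stand still, and it should reach an equilibrium when everybody uses it (Bowling and Veloso, 2001). For two-player zero-sum games, Song, Lee and Yang (2023) showed that a decentralized rule can meet both requirements at a linear rate.

Much less is known for general-sum games. Uncoupled dynamics can be repelled by the only equilibrium of a game (Hart and Mas-Colell, 2003), and no fixed form of higher-order gradient play repairs this in all games (Toonsi and Shamma, 2023). The rules that do approach equilibria of general normal-form games are forms of random search (Foster and Young, 2006; Germano and Lugosi, 2007). Their known time bounds for accuracy $\epsilon$ are at best powers of $1/\epsilon$, with exponents that grow with the game. This leads to a first question:

> *Q1: Can decentralized players converge to an exact stationary Nash equilibrium in every general-sum Markov game?*

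Hardness results indicate that the search for an equilibrium must be slow in large games (Hart and Mansour, 2010; Daskalakis, Golowich and Zhang, 2023). They do not determine how many rounds each further digit of accuracy costs in a fixed game. So we also ask:

> *Q2: Can the policies actually played converge at a linear rate, under a rule that is symmetric and rational?*

Here *symmetric* means that all players run the same code. *Rational* means that a player facing stationary opponents converges to a best response.

We answer both questions affirmatively with a meta algorithm, `Homotopy-NE`. Its plan comes from Song, Lee and Yang (2023). Two base algorithms, `Global-Slow` and `Local-Fast`, alternate on a clock that is fixed in advance. The first eventually enters the region where the second works, and its later runs do not undo the progress made. This plan suits our problem because no player can tell whether the joint profile is near an equilibrium. Their base algorithms rely on the zero-sum structure, so we replace both.

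**Our contribution.** There are two main results.

1. In every finite discounted Markov game, `Homotopy-NE` converges almost surely to a Nash equilibrium, in the last iterate, at the rate $2^{-t}$ (Theorem 3.3). Feedback with $t^{1+\delta}$ correct bits in round $t$ suffices.
2. In almost every game, a simpler algorithm with exact feedback converges at a nearly doubly exponential rate (Theorem 6.1).

To our knowledge, no decentralized learning rule with a global linear rate was known even for generic normal-form games.

**Scope.** These are possibility results. The initial delay is enormous, and we make no claim of practical efficiency. Also, players who may use their policies as a message channel can transmit the game and solve it offline, a shortcut discussed by Daskalakis, Deckelbaum and Kim (2011). Our players send no messages and never reconstruct a reward table. They use a satisfaction test, a replicator step and linear combinations of their own past data.

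### 1.1 Related work

**Last-iterate rates in structured games.** Linear rates are known for zero-sum matrix games (Wei et al., 2021), zero-sum Markov games (Song, Lee and Yang, 2023) and harmonic games (Lazarsfeld et al., 2026). Ma (2026) proves last-iterate convergence in zero-sum networked Markov games. In general Markov games, policy gradient converges locally near equilibria that satisfy a stability condition (Giannou et al., 2022).

**Search dynamics.** Foster and Young (2006), Hart and Mas-Colell (2006) and Babichenko (2012) obtain approximate equilibria by random search. Germano and Lugosi (2007), the closest earlier result, obtain almost sure convergence to exact equilibria in almost every normal-form game. They use only realized payoffs, which is weaker feedback than ours. Yongacoglu, Arslan and Yüksel (2023) develop satisficing rules for stochastic games. Our `Global-Slow` belongs to this family, and its two moods follow Young (2009).

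**Coarse correlated equilibria.** This weaker solution concept can be learned at the rate $O(1/t)$ in normal-form games (Liu, Farina and Ozdaglar, 2026). Yorulmaz, Aydın and Başar (2026) learn it in an uncoupled way in discounted Markov games. These results do not give Nash equilibria.

**Homotopy methods.** Our perturbed equilibrium equations, and the use of Sard's theorem on them, go back to Harsanyi (1973). Herings and Peeters (2004) compute equilibria of stochastic games by centralized path following. Reaching a singular endpoint through a fractional power series is the endgame of Morgan, Sommese and Wampler (1992).

**Extrapolation.** Our corrector is a form of minimal polynomial extrapolation (Cabay and Jackson, 1976), with an $\ell_1$ constraint as in Barré, Taylor and d'Aspremont (2022). Sundaram and Hadjicostis (2007) observed that each node of a linear consensus network can compute the limit from its own trajectory. Our way of obtaining feedback at a profile that is not played extends a device of Cai et al. (2025) from linear to multilinear feedback.

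## 2 Notations and Preliminaries

We write $\|\cdot\|$ for the Euclidean norm and $\|p\|_1$ for the sum of the absolute values of the coefficients of a polynomial $p$. Logarithms have base 2.

**Markov game.** There are $N$ players, $S$ states, finite action sets $\mathcal A_i$, rewards in $[0,1]$, a transition kernel and a discount factor $\gamma\in[0,1)$. A stationary policy $x_i$ assigns a distribution on $\mathcal A_i$ to each state.

The profiles $z=(x_1,\dots,x_N)$ form a product of simplices $\mathcal Z\subset\mathbb R^D$, where $D=S\sum_i|\mathcal A_i|$. Coordinates are indexed by triples $(i,s,a)$. Let $E$ be the linear space parallel to $\mathcal Z$, and let $d=D-NS$ be its dimension. The Euclidean projection $\Pi$ onto $\mathcal Z$ acts on each player's block separately.

Averaging over the other players' actions gives the *marginal MDP* $\mathcal M_i(z)$ of player $i$, with rewards $r_i^z(s,a)$ and transitions $P_i^z(s'|s,a)$. Its entries are multilinear in the other players' policies. The values $V_i^z$ and action values $q_i^z$ solve

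$$q_i^z(s,a)=r_i^z(s,a)+\gamma\sum_{s'}P_i^z(s'|s,a)V_i^z(s'),\qquad V_i^z(s)=\sum_a z_{i,s,a}\,q_i^z(s,a).$$

They are rational functions of $z$ with no poles on $\mathcal Z$.

**Nash equilibrium.** A profile is a Nash equilibrium if every $x_i$ is optimal in $\mathcal M_i(z)$ from every state. Equivalently,

$$q_i^z(s,a)\le V_i^z(s)\quad\text{for all } i,s,a. \tag{1}$$

An equilibrium always exists (Fink, 1964).

**Interaction protocol.** We use the protocol of Song, Lee and Yang (2023). In round $t$ the players play a profile $z^t$, and player $i$ observes $\mathcal M_i(z^t)$. A player knows $t$, $\gamma$, the states and its own actions, and has private random coins. It knows nothing about the other players, not even their number.

We allow each observed entry to be wrong by up to $2^{-t^{1+\delta}}$, for some fixed unknown $\delta>0$. The errors may depend on everything that has happened so far.

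**Replicator–mutator map.** At the start, each player draws its own weights $w_{i,s,a}$ independently and uniformly from $(0,1)$. Put $W_{i,s}=\sum_a w_{i,s,a}$. For a mutation level $\mu\ge0$, define $T_\mu:\mathcal Z\to\mathcal Z$ by

$$T_\mu(z)_{i,s,a}=\frac{z_{i,s,a}\,\bigl(1+q_i^z(s,a)\bigr)+\mu w_{i,s,a}}{1+V_i^z(s)+\mu W_{i,s}}. \tag{2}$$

Player $i$ can compute its block from $x_i$ and $\mathcal M_i(z)$.

We regard the derivative $T_\mu'(z)$ as an operator on $E$. By compactness, there is $L\ge1$ such that for all $\mu\in[0,1]$ and $y,z\in\mathcal Z$,

$$\|T_\mu'(z)\|\le L,\qquad \|T_\mu(y)-T_\mu(z)-T_\mu'(z)(y-z)\|\le L\|y-z\|^2. \tag{3}$$

**Lemma 2.1 (Branches).** *Fix any game. For almost every $w$, there are $\mu_0,r\in(0,1)$, positive integers $n,\kappa$, and finitely many curves $\zeta:[0,\mu_0)\to\mathcal Z$, called branches, with the following properties.*

1. *Each branch has the form $\zeta(\mu)=g(\mu^{1/n})$, where $g$ is holomorphic near the closed disc of radius $r$ about $0$. Its endpoint $\zeta(0)$ is a Nash equilibrium.*
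2. *For $0<\mu<\mu_0$, the set $\mathrm{Fix}_\mu$ of fixed points of $T_\mu$ consists of the points $\zeta(\mu)$.*
3. *For $0<\mu<\mu_0$, every branch $\zeta$ and every $z\in\mathcal Z$,*

$$\bigl|\det\bigl(I-T_\mu'(\zeta(\mu))\bigr)\bigr|\ge\mu^\kappa,\qquad \operatorname{dist}(z,\mathrm{Fix}_\mu)\le\mu^{-\kappa}\|T_\mu(z)-z\|.$$

The proof is in Appendix A. From now on we condition on such a $w$. Constants $C$, and the threshold in the phrase "for large $k$", depend only on the game, $w$ and $\delta$. The players know none of them.

## 3 A Homotopy Continuation Algorithm for General-Sum Games

We first describe the meta algorithm and what it requires of its base algorithms. We then give base algorithms that meet these requirements. They are analyzed in Sections 4 and 5.

### 3.1 The meta algorithm

Time is divided into epochs $k=1,2,\dots$. Let $n_k$ be the largest factorial that does not exceed $k$, and put

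$$\mu_k=2^{-kn_k},\qquad \tau_k=2^{-2^{(k+1)^4}}.$$

For large $k$, the unknown integer $n$ divides $n_k$.

The base algorithms access the game through *calls*. A call at $(\mu,y)$ gives each player its block of an approximation to $T_\mu(y)$. The point $y$ may be far from equilibrium, so we do not play it.

Instead, each player holds its block of an *anchor* $b\in\mathcal Z$ throughout the epoch. A call takes $k+1$ rounds, in which the players play

$$b+u_j(y-b),\qquad u_j=j\tau_k/k,\quad j=0,\dots,k. \tag{4}$$

Each player interpolates its observations by a polynomial of degree at most $k$ in $u$ and evaluates it at $u=1$. It projects the result onto the convex set of MDPs with rewards in $[0,1]$, and then evaluates (2).

**Lemma 3.1.** *For large $k$, every call at $(\mu,y)$ in epoch $k$ with $\mu\le1$ returns a point of $\mathcal Z$ within $\tau_{k+2}$ of $T_\mu(y)$.*

Call a point $y$ *$k$-close* to a branch $\zeta$ if $\|y-\zeta(\mu_k)\|\le2^{-5k^3}$. The requirements below need only hold for large $k$.

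**Global-Slow base algorithm.** `Global-Slow`$(k,\hat y)$ makes exactly $2^{k^4}$ calls and returns a point $y$. It must satisfy:

- **Global convergence.** Whatever the past, $y$ is $k$-close to some branch with probability at least $1-2^{-k}$.
- **Stationarity.** If $\|\hat y-\zeta(\mu_k)\|\le2^{-7k^3}$ for some branch $\zeta$, then $y=\hat y$.

**Local-Fast base algorithm.** `Local-Fast`$(k,y)$ makes a predetermined number of calls, at most $2^{k^4}$, and returns two points $b^+$ and $\hat y$. It must satisfy:

- **Local convergence.** If $y$ is $k$-close to $\zeta$, then

$$\|b^+-\zeta(0)\|\le\tau_{k+1},\qquad\|\hat y-\zeta(\mu_{k+1})\|\le2^{-7(k+1)^3}. \tag{5}$$

> **Algorithm 1: `Homotopy-NE`**
>
> Draw $w$. Set $b$ and $\hat y$ to arbitrary initial policies. For $k=1,2,\dots$:
> 1. $y\leftarrow$ `Global-Slow`$(k,\hat y)$.
> 2. $(b^+,\hat y)\leftarrow$ `Local-Fast`$(k,y)$.
> 3. $b\leftarrow b^+$.

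As in Song, Lee and Yang (2023), the run has two phases, and the players do not know when the first one ends.

**Hidden Phase I.** The parameters are still too coarse for the game, or the search has not yet found a branch. `Local-Fast` may return useless points. This does no lasting harm, because `Global-Slow` works from any input.

**Hidden Phase II.** `Local-Fast` follows a branch almost to its end. It also hands the next run of `Global-Slow` a point on the same branch, where that run stays. Stationarity and the small amplitude in (4) do the job that geometric boundedness does in the zero-sum analysis.

**Theorem 3.2.** *Suppose the base algorithms satisfy the three requirements. Then, almost surely, there are a Nash equilibrium $z^*$ and a finite time $t_0$ such that $\|z^t-z^*\|\le2^{-t}$ for all $t\ge t_0$.*

Lemma 3.1 and Theorem 3.2 are proved in Appendix D.

### 3.2 The base algorithms

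**A Global-Slow algorithm (`Search`).** Player $i$ measures its dissatisfaction by

$$\rho_i(y)=\|T_{\mu_k}(y)_i-y_i\|.$$

One call gives every player a reading of its own $\rho_i$.

> **Algorithm 2: `Search`$(k,\hat y)$, player $i$'s perspective**
>
> Put $M=2^{k^4}$, $\epsilon=2^{-6k^3}$ and $y_i=\hat y_i$. Start in the passive mood. For $l=1,\dots,M$:
> 1. If active, redraw $y_i$ uniformly from the policy space.
> 2. Make a call. The player is *satisfied* if its reading is at most $(1+l/M)\epsilon$.
> 3. If unsatisfied, become active. If satisfied and active, become passive with probability $1/2$.
>
> Return $y_i$.

**A Local-Fast algorithm (`Track`).** The basic step locates a fixed point from a short trajectory, even if the trajectory is moving away from that point.

> **Algorithm 3: `Extrapolate`$(k,\mu,H,y)$**
>
> 1. Put $y^0=y$. For $l=0,\dots,2k-1$, let $y^{l+1}$ be the result of a call at $(\mu,y^l)$.
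> 2. Treat each coordinate separately. If its values are $u_0,\dots,u_{2k}$, choose $c_0,\dots,c_k$ to minimize
> $$\max_{0\le l<k}\Bigl|\sum_{j=0}^k c_j(u_{j+l+1}-u_{j+l})\Bigr|\quad\text{subject to}\quad\sum_jc_j=1,\quad\sum_j|c_j|\le H.$$
> The new value of the coordinate is $\sum_jc_ju_j$.
> 3. Return the projection of the new vector onto $\mathcal Z$.

`Track` uses this step to compute several nearby points of a branch, and then jumps along the branch.

> **Algorithm 4: `Track`$(k,y)$**
>
> Put $\sigma=2^{-k}$ and $p=22k^2$. Perform $(k+2)^4$ stages, each as follows:
> 1. Put $\beta=\sigma^{k^2}$, and $\sigma_j=(1+j\beta^6)\sigma$ for $0\le j<p$.
> 2. For each $j$, start from $y$ and apply `Extrapolate`$(k,\sigma_j^{n_k},1/\beta,\cdot)$ $k$ times in succession. Call the result $y^{(j)}$.
> 3. Let $P$ be the polynomial curve of degree less than $p$ with $P(\sigma_j)=y^{(j)}$. In the first stage only, set $\hat y=\Pi P(\mu_{k+1}^{1/n_k})$.
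> 4. Set $y\leftarrow\Pi P(\sigma^2)$ and $\sigma\leftarrow\sigma^2$.
>
> Return $b^+=y$ and $\hat y$.

### 3.3 Global linear convergence

**Theorem 3.3 (Global Linear Convergence).** *In any finite discounted Markov game, let every player run `Homotopy-NE` with `Search` and `Track`. Almost surely, there are a stationary Nash equilibrium $z^*$ and a finite time $t_0$ such that*

$$\|z^t-z^*\|\le2^{-t}\qquad\text{for all }t\ge t_0.$$

This follows from Theorem 3.2, Corollary 4.2 and Theorem 5.2. Values are Lipschitz in the profile, so the largest gain from a unilateral deviation is also $O(2^{-t})$.

**Decentralization and symmetry.** Every operation above acts on one player's block, and the schedule depends only on the round number. Epoch $k$ starts after round $2^{(k-1)^4}$ for $k\ge2$. So at time $t$ a player stores $O(k^2)=O(\sqrt{\log t})$ arrays, each no larger than its marginal MDP.

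**Rationality.** Suppose some players use fixed stationary policies and the rest run the algorithm. Absorbing the fixed policies into the rewards and transitions gives a Markov game among the learners, to which Theorem 3.3 applies. In particular, a single learner converges linearly to a best response.

## 4 Global Convergence and Stationarity of Search

A player who is satisfied does not move, so the others may be unable to reach any particular joint target. We therefore let the target depend on who is currently active.

Say that functions $\rho_1,\dots,\rho_N:\mathcal Z\to[0,\infty)$ have the *completion property* if the following holds. For every set $I$ of players and all policies of the players outside $I$, some policies for $I$ make $\rho_i=0$ for all $i\in I$.

**Theorem 4.1.** *Run `Search` with $L'$-Lipschitz functions $\rho_i$ that have the completion property, and with readings accurate to $\epsilon/(2M)$.*

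1. *For $k$ large in terms of $N$, $D$ and $L'$, the output satisfies $\max_i\rho_i\le3\epsilon$ with probability at least $1-2^{-k}$.*
2. *If $\max_i\rho_i(\hat y)\le\epsilon/2$, then nobody moves.*

When the active players happen to satisfy one another, either the search can stop or a new player becomes active. The formal proof is in Appendix B, together with that of the following consequence.

**Corollary 4.2.** *`Search` satisfies the requirements of `Global-Slow`.*

## 5 Local Convergence of Track

**Challenges for local convergence.** The zero-sum analysis of Song, Lee and Yang (2023) rests on a weighted Minty inequality and a linear error bound. Neither is available here.

First, the equilibrium may repel the dynamics. Newton's method would overcome this, but it needs the full Jacobian, which no player has.

Second, the error bound can fail. Let three players choose actions $a_i\in\{0,1\}$ and all receive $1-a_1a_2a_3$. If each plays $1$ with a small probability $u$, the gain from deviating in the one-shot game is $u^3$. The distance to the equilibrium set is of order $u$.

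**Our strategy.** We use one observation for each difficulty.

**Observation I: every coordinate obeys the same recurrence.** Let $z$ be a fixed point and $J=T_\mu'(z)$. To first order, $y^l-z=J^l(y^0-z)$. By the Cayley–Hamilton theorem, each coordinate of this sequence satisfies the recurrence given by the characteristic polynomial $\chi$ of $J$. A player need not identify $\chi$, and different players need not fit the same recurrence. Any bounded recurrence that fits a long enough window will do.

**Lemma 5.1 (Independent Extrapolation).** *Let $\mu\in[0,1]$, let $z$ be a fixed point of $T_\mu$, and let $\chi$ be the characteristic polynomial of $T_\mu'(z)$. Suppose that $\chi(1)\ne0$, $k\ge d$ and $H\ge\|\chi\|_1/|\chi(1)|$. Suppose also that $\|y-z\|\le e\le1$ and that calls have error at most $e^2$.*

*Then the iterates of `Extrapolate` satisfy $\|y^l-z\|\le(2L)^le$, and its output $y^+$ satisfies*

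$$\|y^+-z\|\le5D^2H^2(2L)^{4k}e^2.$$

**Observation II: degeneracy costs only a fixed power of $\mu$.** By Lemma 2.1, the conditioning of a branch deteriorates at most polynomially as $\mu\to0$. The branch is also analytic in $\sigma=\mu^{1/n_k}$. A polynomial predictor of high enough degree therefore lands inside the shrinking region where Lemma 5.1 gives progress.

**Theorem 5.2 (Local Convergence).** *`Track` satisfies the requirements of `Local-Fast`.*

**Proof sketch.** Write $\varphi(\sigma)=\zeta(\sigma^{n_k})$. Each stage starts with $\|y-\varphi(\sigma)\|\le\beta^5$.

**Step I: Correction.** The nodes $\sigma_j$ are so close together that $y$ is a good starting point for all of them. Repeated extrapolation computes each $\varphi(\sigma_j)$ to accuracy $\beta^{2^k}$.

**Step II: Prediction.** The polynomial $P$ is then within $\beta^{10}$ of $\varphi$ on all of $[0,\sigma]$.

**Step III: Induction.** Squaring $\sigma$ squares $\beta$, so the next stage starts with the required accuracy.

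The formal proofs of Lemma 5.1 and Theorem 5.2 are in Appendix C.

## 6 A Simpler Algorithm for Almost Every Game

Mutation and the indirect calls (4) are needed only because of degenerate games. Call a game *regular* if $I-T_0'(z^*)$ is invertible at every Nash equilibrium $z^*$.

For regular games we use the following *direct algorithm*. Feedback is exact, $\mu=0$, and a call at $y$ is a single round in which $y$ itself is played. Epoch $k$ has two parts:

1. Run `Search` from the current profile, using $\rho_i(z)=\max_{s,a}\bigl(q_i^z(s,a)-V_i^z(s)\bigr)$. This takes $2^{k^4}$ rounds.
2. Apply `Extrapolate`$(k,0,2^k,\cdot)$ to the result $4^{k^4}$ times in succession.

This is the lopsided schedule of Song, Lee and Yang (2023), with $k^4$ in place of $k$.

**Theorem 6.1.** *For any transitions and discount factor, the game is regular for Lebesgue-almost every choice of rewards. In every regular game, the direct algorithm converges almost surely to a Nash equilibrium $z^*$, and*

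$$\|z^t-z^*\|\le2^{-2^{t/\log t}}\qquad\text{for all large }t.$$

Generic regularity of stochastic games is known (Doraszelski and Escobar, 2010). Appendix E proves it for our definition and establishes the rate.

## 7 Conclusion

We have shown that a decentralized, symmetric and rational rule can converge to an exact stationary Nash equilibrium at a linear rate in every general-sum Markov game. Random search has to succeed only once, at an accuracy that depends on the game. After that, the players refine the equilibrium by extrapolating their own trajectories, and a fixed switching schedule spares them from detecting the transition. We leave open whether a linear rate is possible in every game with bounded memory and without the indirect calls (4).

## Appendix A. Structure of the perturbed equilibria

We use four standard facts about semialgebraic sets. See Bochnak, Coste and Roy (1998); the last is the Newton–Puiseux theorem.

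- **(F1)** Sets and functions defined by first-order formulas from semialgebraic data are semialgebraic.
- **(F2)** The critical values of a smooth semialgebraic map into $\mathbb R^D$ lie in the zero set of a nonzero polynomial.
- **(F3)** Suppose a semialgebraic subset of $\mathbb R\times\mathbb R^D$ has finite fibers over all small $\mu>0$. Then over some interval $(0,\mu_0)$ it is a finite union of graphs of semialgebraic functions.
- **(F4)** A semialgebraic function of $\mu>0$ equals, for small $\mu$, a convergent Laurent series in some root $\mu^{1/n}$ with finitely many negative powers.

**Proof of Lemma 2.1.** For $z$ in the relative interior of $\mathcal Z$ and $v\in\mathbb R^{NS}$, define

$$\Psi(z,v)_{i,s,a}=z_{i,s,a}\bigl(v_{i,s}-q_i^z(s,a)\bigr).$$

The domain and the target of $\Psi$ both have dimension $D$. By (F2), its critical values lie in the zero set of a nonzero polynomial $h$.

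For almost every $w$ we have $h(w)\ne0$. Then $\mu\mapsto h(\mu w)$ is a nonzero polynomial. Hence $\mu w$ is a regular value of $\Psi$ for all small $\mu>0$.

Fix such a $\mu$, and put $v(z)_{i,s}=V_i^z(s)+\mu W_{i,s}$. By (2),

$$\bigl(z-T_\mu(z)\bigr)_{i,s,a}=\frac{z_{i,s,a}\bigl(v(z)_{i,s}-q_i^z(s,a)\bigr)-\mu w_{i,s,a}}{1+v(z)_{i,s}}. \tag{6}$$

Fixed points exist by Brouwer's theorem. Each fixed point $z$ has positive coordinates and satisfies $\Psi(z,v(z))=\mu w$.

Suppose $(I-T_\mu'(z))\xi=0$ for some $\xi\in E$. Differentiating (6) shows that $(\xi,v'(z)\xi)$ is in the kernel of $\Psi'$, so $\xi=0$. Thus $I-T_\mu'(z)$ is invertible. The fixed points are therefore isolated, and by compactness there are finitely many.

By (F1), (F3) and (F4), the fixed points lie on finitely many curves given by convergent series in a common root $\mu^{1/n}$. The curves are bounded, so the series have no negative powers.

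At a fixed point, $\Psi=\mu w>0$ gives $q_i^z(s,a)<V_i^z(s)+\mu W_{i,s}$. Letting $\mu\to0$ gives (1) at each endpoint. This proves parts 1 and 2.

For part 3, fix a small $\mu$ and consider

$$\sup_{z\in\mathcal Z\setminus\mathrm{Fix}_\mu}\frac{\operatorname{dist}(z,\mathrm{Fix}_\mu)}{\|T_\mu(z)-z\|}.$$

The ratio is bounded near each fixed point because $I-T_\mu'$ is invertible there, and it is bounded elsewhere by compactness. This supremum and the reciprocals of the determinants in part 3 are thus finite semialgebraic functions of $\mu$. By (F4), their absolute values are at most $\mu^{-\kappa}$ for a suitable $\kappa$ and all small $\mu$. ∎

## Appendix B. Proofs for global convergence and stationarity of Search

**Proof of Theorem 4.1.** Under the hypothesis of part 2, every reading is at most $\epsilon$. All players therefore remain passive, which proves part 2.

For part 1, say that the search has *settled* at step $l$ if all players are passive at the end of that step. In that case all were satisfied at step $l$, and nobody moves at step $l+1$. Each reading then changes by at most $\epsilon/M$, while the threshold rises by $\epsilon/M$. So the search stays settled, and its output has $\rho_i\le2\epsilon+\epsilon/(2M)\le3\epsilon$ for all $i$.

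Now condition on any history after which the set $I$ of active players is nonempty. The completion property gives policies for $I$ at which $\rho_i=0$ for all $i\in I$.

Shrinking the joint policy space of $I$ about that point by a factor $\theta\le1$ leaves at least a fraction $\theta^D$ of its volume. So the redrawn policies land within $\epsilon/(2L')$ of the point with probability at least $(c\epsilon)^D$, where $c>0$ depends only on $D$ and $L'$. On this event every player in $I$ is satisfied.

The mood coins are tossed after the readings, and there are two cases.

- Some passive player is unsatisfied. With probability at least $2^{-N}$, all of $I$ stays active, and the active set strictly grows.
- All passive players are satisfied. With probability at least $2^{-N}$, all of $I$ turns passive, and the search settles.

A nonempty active set can grow at most $N-1$ times in a row. Hence, from any unsettled state after the first step, the search settles within $N$ steps with probability at least

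$$\pi=\bigl(2^{-N}(c\epsilon)^D\bigr)^N\ge2^{-Ck^3}.$$

The probability that it never settles is at most $(1-\pi)^{\lfloor(M-1)/N\rfloor}$. Since $M=2^{k^4}$, this is at most $2^{-k}$ for large $k$. ∎

**Proof of Corollary 4.2.** By (3), the functions $\rho_i$ of Section 3.2 are $(L+1)$-Lipschitz. Brouwer's theorem, applied to the blocks of $T_{\mu_k}$ that belong to $I$, gives the completion property. By Lemma 3.1, readings have error at most $\tau_{k+2}\le\epsilon/(2M)$ for large $k$.

Note that $\mu_k\ge2^{-k^2}$. If $\max_i\rho_i(y)\le3\epsilon$, then Lemma 2.1 gives, for large $k$,

$$\operatorname{dist}(y,\mathrm{Fix}_{\mu_k})\le3\sqrt N\,2^{\kappa k^2-6k^3}\le2^{-5k^3}.$$

This proves global convergence.

If $\|\hat y-\zeta(\mu_k)\|\le2^{-7k^3}$, then $\rho_i(\hat y)\le(L+1)2^{-7k^3}\le\epsilon/2$ for large $k$. This proves stationarity. ∎

## Appendix C. Proofs for local convergence of Track

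**Proof of Lemma 5.1.** Put $J=T_\mu'(z)$, $\xi=y-z$ and $\Lambda=2L$. By (3),

$$\|y^{l+1}-z\|\le L\|y^l-z\|+e^2.$$

By induction, $\|y^l-z\|\le\Lambda^le$.

Write $y^l-z=J^l\xi+R_l$. Then $R_0=0$, and (3) gives

$$\|R_{l+1}\|\le L\|R_l\|+L\Lambda^{2l}e^2+e^2.$$

By induction, $\|R_l\|\le\Lambda^{2l}e^2$. All remainders in the window are therefore at most $R:=\Lambda^{4k}e^2$.

Fix a coordinate $\alpha$. To a feasible vector $c$ associate the polynomial $p_c(X)=\sum_jc_jX^j$. For $0\le l<k$, we have

$$\Bigl|\sum_jc_j(u_{j+l+1}-u_{j+l})-\bigl(J^l(J-I)p_c(J)\xi\bigr)_\alpha\Bigr|\le2HR. \tag{7}$$

Let $c^*$ be the coefficient vector of $\chi/\chi(1)$, padded with zeros. It is feasible, and $p_{c^*}(J)=0$ by the Cayley–Hamilton theorem. By (7), the optimal value in step 2 is at most $2HR$. Applying (7) again, the minimizer $c$ satisfies

$$\bigl|\bigl(J^l(J-I)p_c(J)\xi\bigr)_\alpha\bigr|\le4HR\qquad(0\le l<k). \tag{8}$$

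Define $G(X)=\sum_{j\ge1}c_j^*(1+X+\dots+X^{j-1})$. Then $\deg G<d\le k$ and $\|G\|_1\le dH$. Since $\sum_jc_j^*=1$, we have

$$1-p_{c^*}(X)=(1-X)G(X).$$

Substituting $J$ gives $I=G(J)(I-J)$. Combining this identity with (8),

$$\bigl|(p_c(J)\xi)_\alpha\bigr|=\bigl|\bigl(G(J)(I-J)p_c(J)\xi\bigr)_\alpha\bigr|\le4dH^2R.$$

Finally, $\sum_jc_j=1$ and $H\ge1$, so

$$\Bigl|\sum_jc_ju_j-z_\alpha\Bigr|\le4dH^2R+HR\le5DH^2R.$$

This holds for each of the $D$ coordinates. Projection onto $\mathcal Z$ does not increase the distance to $z$, and the claim follows. ∎

**Proof of Theorem 5.2.** `Track` makes $44k^4(k+2)^4$ calls, which is at most $2^{k^4}$ for large $k$.

Take $k$ large enough that $n$ divides $n_k$. Write $\zeta(\mu)=g(\mu^{1/n})$ and put

$$\varphi(\sigma)=g(\sigma^{n_k/n}),$$

so that $\varphi(\sigma)=\zeta(\sigma^{n_k})$ for small $\sigma\ge0$. The map $\sigma\mapsto\sigma^{n_k/n}$ sends the disc of radius $r$ into itself. So $\varphi$ is holomorphic on that disc, with a bound independent of $k$. Cauchy's estimates give

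$$\|\varphi^{(m)}(\sigma)\|/m!\le C(2/r)^m\qquad(0\le\sigma\le r/2,\ m\ge0). \tag{9}$$

We prove by induction that each stage starts with

$$\|y-\varphi(\sigma)\|\le\beta^5. \tag{10}$$

In the first stage $\beta=2^{-k^3}$, and (10) says that $y$ is $k$-close to $\zeta$. In every stage $\sigma\le2^{-k}$ and $\beta\le2^{-k^3}$. The estimates below therefore hold for large $k$, uniformly over the stages.

*Step I: Correction.* The nodes lie in $[\sigma,2\sigma]$. Hence each level $\mu=\sigma_j^{n_k}$ satisfies $\sigma^k\le\mu<\mu_0$. By (3) and Lemma 2.1, the characteristic polynomial at the fixed point $\varphi(\sigma_j)$ satisfies

$$\|\chi\|_1/|\chi(1)|\le(1+L)^d\sigma^{-k\kappa}\le\sigma^{-k^2}=1/\beta.$$

Also $5D^2(2L)^{4k}\le1/\beta$. So Lemma 5.1 turns an error bound $e$ into the bound $\beta^{-3}e^2$, provided calls have error at most $e^2$.

By (9) and (10), the initial error at each node is at most $\beta^5+Cp\beta^6\le\beta^4$. After $m$ extrapolations, the bound is therefore $\beta^{3+2^m}$.

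We check the proviso. The smallest $e^2$ that occurs is $\beta^{6+2^k}$, and $\log(1/\beta)\le k^32^{(k+2)^4}$ in every stage. Since

$$(6+2^k)\,k^3\,2^{(k+2)^4}\le2^{(k+3)^4},$$

the call error $\tau_{k+2}$ of Lemma 3.1 is small enough. We conclude that

$$\|y^{(j)}-\varphi(\sigma_j)\|\le\beta^{2^k}\qquad(0\le j<p).$$

*Step II: Prediction.* Let $\sigma'\in[0,\sigma]$, and let $P_0$ interpolate the exact values $\varphi(\sigma_j)$. Apply the interpolation remainder formula to each coordinate. By (9) and $|\sigma'-\sigma_j|\le2\sigma$,

$$\|P_0(\sigma')-\varphi(\sigma')\|\le C(4\sigma/r)^p\le C\sigma^{p/2}=C\beta^{11}.$$

The nodes are at least $\beta^6\sigma$ apart. So the absolute values of the Lagrange weights at $\sigma'$ sum to at most $p(2\beta^{-6})^{p-1}\le\beta^{-7p}$. Hence

$$\|P(\sigma')-P_0(\sigma')\|\le\beta^{2^k-154k^2}\le\beta^{11}.$$

Since $\varphi(\sigma')\in\mathcal Z$, these two bounds give

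$$\|\Pi P(\sigma')-\varphi(\sigma')\|\le\beta^{10}\qquad(0\le\sigma'\le\sigma). \tag{11}$$

*Step III: Induction.* In the next stage, $\beta$ is replaced by $\beta^2$. So (11) at $\sigma'=\sigma^2$ is exactly (10) for that stage.

After the last stage, $\sigma=\tau_{k+1}^{\,k}$. By (9) and (10),

$$\|b^+-\zeta(0)\|\le\sigma^{5k^2}+C\sigma\le\tau_{k+1}.$$

In the first stage, $\mu_{k+1}^{1/n_k}\le2^{-k}$. So (11) gives

$$\|\hat y-\zeta(\mu_{k+1})\|\le2^{-10k^3}\le2^{-7(k+1)^3}.$$

This proves (5). ∎

## Appendix D. Proofs for global linear convergence

**Proof of Lemma 3.1.** Each entry of $\mathcal M_i(b+u(y-b))$ is a polynomial in $u$ of degree at most $N-1$. For $k\ge N$, interpolation from exact observations therefore returns $\mathcal M_i(y)$.

The nodes $u_j$ lie in $[0,1]$ and are at least $\tau_k/k$ apart. So each Lagrange weight at $u=1$ has absolute value at most $(k/\tau_k)^k$.

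Every round of epoch $k$ has $t\ge2^{(k-1)^4}$, which bounds the observation errors. The projection does not increase the Euclidean error. On the set of valid MDPs, the right side of (2) defines a policy and is Lipschitz in the MDP. Hence the call has error at most

$$C(k+1)(k/\tau_k)^k\cdot2^{-2^{(1+\delta)(k-1)^4}}.$$

For large $k$, the logarithm of $C(k+1)(k/\tau_k)^k$ is at most $2^{(k+2)^4}$, and $(1+\delta)(k-1)^4\ge(k+3)^4+1$. The error is then at most $2^{-2^{(k+3)^4}}=\tau_{k+2}$. ∎

**Proof of Theorem 3.2.** Choose $k_0$ so that the three requirements hold for all $k\ge k_0$. By global convergence, almost surely there is an epoch $k^*\ge k_0$ in which `Global-Slow` returns a point that is $k^*$-close to some branch $\zeta$. Put $z^*=\zeta(0)$. By Lemma 2.1, this is a Nash equilibrium.

Suppose `Global-Slow` returns a point that is $k$-close to $\zeta$ in some epoch $k\ge k^*$. By (5) and stationarity, in epoch $k+1$ it returns its input, which is $(k+1)$-close to $\zeta$. By induction, (5) holds for this same branch in every epoch $k\ge k^*$.

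Thus in each epoch $k>k^*$, the anchor satisfies $\|b-z^*\|\le\tau_k$. By (4), every profile played in that epoch satisfies

$$\|z^t-z^*\|\le(1+\operatorname{diam}\mathcal Z)\,\tau_k.$$

For large $k$, the number of rounds up to the end of epoch $k$ is at most

$$C+\sum_{j\le k}(j+1)2^{j^4+1}\le2^{(k+1)^4-1}.$$

So $\tau_k\le2^{-2t}$ for every round $t$ of epoch $k$. Hence $\|z^t-z^*\|\le2^{-t}$ for all large $t$. ∎

## Appendix E. Proof of Theorem 6.1

**Almost every game is regular.** Put $\lambda(z)_{i,s,a}=V_i^z(s)-q_i^z(s,a)$. At an equilibrium, $\lambda(z)$ vanishes on the support of $z$. Identity (6) also holds for $\mu=0$ on all of $\mathcal Z$. It shows that regularity is equivalent to the following condition: at every equilibrium $z$, the only $\xi\in E$ with

$$\xi_\alpha\lambda(z)_\alpha+z_\alpha\bigl(\lambda'(z)\xi\bigr)_\alpha=0\quad\text{for all }\alpha \tag{12}$$

is $\xi=0$. This condition makes sense for arbitrary real rewards.

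Fix the rewards. For $\theta\in\mathbb R^D$, form a new game by adding $\theta_{i,s,a}$ to player $i$'s reward whenever it plays $a$ in state $s$. Using the original rewards, define

$$\Theta(z,V,\lambda)_{i,s,a}=V_i(s)-\lambda_{i,s,a}-r_i^z(s,a)-\gamma\sum_{s'}P_i^z(s'|s,a)V_i(s').$$

If $V^z$ and $\lambda(z)$ are computed in the new game, then $\Theta(z,V^z,\lambda(z))=\theta$ for every $z$.

For a support $U$, let $\mathcal N_U$ be the set of triples in which $z$ has support exactly $U$, $V$ is arbitrary, and $\lambda$ vanishes on $U$. This is a manifold of dimension

$$(|U|-NS)+NS+(D-|U|)=D.$$

By Sard's theorem, almost every $\theta$ is a regular value of $\Theta$ on every $\mathcal N_U$. Almost every $\theta$ also avoids the images of the lower-dimensional subsets of $\mathcal N_U$ on which $\lambda_\alpha=0$ for some $\alpha\notin U$.

Take such a $\theta$ and an equilibrium $z$ with support $U$. Then $\lambda(z)_\alpha\ne0$ off $U$. So (12) forces $\xi=0$ off $U$ and $\lambda'(z)\xi=0$ on $U$. The derivative of $(z,V^z,\lambda(z))$ in the direction $\xi$ is therefore tangent to $\mathcal N_U$. It also lies in the kernel of $\Theta'$, so it vanishes, and $\xi=0$.

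The set of irregular rewards is semialgebraic, hence measurable. By Fubini's theorem it has measure zero.

**An error bound.** In a regular game the equilibria are isolated, so there are finitely many. Let $\rho=\max_i\rho_i$, with $\rho_i$ as in Section 6. By (1), $\rho$ vanishes exactly at the equilibria.

For each $(i,s)$, the numbers $z_{i,s,a}\bigl(q_i^z(s,a)-V_i^z(s)\bigr)$ sum to zero, and their positive parts sum to at most $\rho(z)$. So (6) gives $\|T_0(z)-z\|\le C\rho(z)$. Using regularity near the equilibria and compactness elsewhere, we obtain

$$\operatorname{dist}(z,\text{equilibria})\le C\rho(z)\qquad(z\in\mathcal Z). \tag{13}$$

**Convergence.** The functions $\rho_i$ are Lipschitz. Fink's theorem, applied to the game among the players in $I$, gives the completion property. By Theorem 4.1 and (13), almost surely there is an epoch $k^*$, as large as we wish, in which `Search` ends within $e_0=C2^{-6(k^*)^3}\le1/2$ of an equilibrium $z^*$.

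Put $\Gamma_k=5D^24^k(2L)^{4k}$. For large $k$, Lemma 5.1 applies at $z^*$ with $H=2^k$. Suppose an extrapolation starts with error at most $e\le\Gamma_k^{-2}$. Then it ends with error at most $\Gamma_ke^2\le e^{3/2}$. Every profile it plays is within $(2L)^{2k}e\le e^{1/2}$ of $z^*$.

We have $e_0\le\Gamma_{k^*}^{-2}$. We claim that after $m$ extrapolations, counted across epochs from this point on, the error is at most

$$e_m=e_0^{(3/2)^m}.$$

Within an epoch this follows from the preceding paragraph. At the end of epoch $k$ we have $m\ge4^{k^4}$. Then $e_m\le\Gamma_{k+1}^{-2}$, and $\rho\le Ce_m\le\tfrac12\,2^{-6(k+1)^3}$. By part 2 of Theorem 4.1, the next run of `Search` does not move, and the claim carries over to epoch $k+1$.

Finally, let round $t$ lie in epoch $k$. Then $t\ge4^{(k-1)^4}$, so $k\le1+(\log t)^{1/4}$. All runs of `Search` so far have used at most $2^{k^4+1}=o(t)$ rounds, and each extrapolation uses at most $2k$ rounds. For large $t$, the number of completed extrapolations is therefore $m\ge t/(4k)$. Hence

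$$\|z^t-z^*\|\le e_m^{1/2}\le2^{-\frac12(3/2)^{t/(4k)}}\le2^{-2^{t/\log t}}$$

for all large $t$. ∎
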